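\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{restated}{Theorem}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\Q}{\mathbb{Q}}

\title{Short Proofs of the Size Bounds for Mimicking Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{mimicking network} for a capacitated graph with $k$ terminals is a graph on the same terminals, possibly with other vertices, in which every bipartition of the terminals has the same minimum cut value as before. Khan, Raghavendra, Tetali and V\'egh showed that the worst-case size of such a network lies between $2^{(k-1)/2}$ and the $(k-1)$-st Dedekind number. We give shorter, self-contained proofs of both bounds.
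\begin{itemize}
\item For the upper bound, we take \emph{arbitrary} minimum cuts, label each vertex by the minimal terminal sets whose cuts contain it, and merge vertices with equal labels. The labels are antichains by definition, and correctness is one inequality.
\item For the lower bound, we exhibit a bipartite graph whose $2^{k-1}-1$ terminal cut values are polynomials of distinct degrees in $1/\pi$. Since cut values are sums of capacities, each of its mimicking networks has at least $2^{k-1}-1$ edges, and so at least $2^{k/2}$ vertices.
\end{itemize}

\noindent\textbf{Keywords:} Mimicking networks, Terminal cuts, Vertex sparsification, Dedekind numbers.
\end{abstract}

\section{Introduction}

When a large network is accessed only through a few terminals, its interior matters only through the flow it can carry between them. One would then like to replace the interior by something small that the terminals cannot tell apart from the original. Hagerup, Katajainen, Nishimura and Ragde \cite{HKNR98} formalized this wish and used it to compute flows in graphs of bounded treewidth.

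Let $G$ be an undirected capacitated graph with a set $K$ of $k$ terminals. A capacitated graph $H$ containing $K$ is a \emph{mimicking network} for $G$ if, for all $U\subseteq K$, separating $U$ from $K-U$ has the same minimum cost in the two graphs. Its \emph{size} is its number of vertices, and its non-terminals are called \emph{Steiner} vertices.

Hagerup et al.\ showed that size $2^{2^k}$ is always enough, and Chaudhuri et al.\ \cite{CSWZ00} showed that size $k+1$ can be necessary. The main result of Khan, Raghavendra, Tetali and V\'egh \cite{KRTV12} improves both ends: the upper bound to a Dedekind number, and the lower bound to $2^{(k-1)/2}$. This note simplifies the proofs of both halves of that result.

\subsection{Vertex Sparsifiers}

Allowing the cut values to be off by a factor $q$ leads to the \emph{vertex cut sparsifiers} of quality $q$, introduced by Moitra \cite{Moi09}. Quality polylogarithmic in $k$ can be achieved without any Steiner vertices. Chuzhoy \cite{Chu12} obtained constant quality with a number of Steiner vertices that depends on the capacity at the terminals. Mimicking networks are the case $q=1$. To our knowledge, it is still open whether their worst-case size is singly or doubly exponential in $k$, and we do not address that question.

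\subsection{Our results}

Throughout, $k\ge 2$. The Dedekind number $M(r)$ counts the antichains of subsets of an $r$-element set. It satisfies $\log_2 M(r)=(1+o(1))\binom{r}{\lfloor r/2\rfloor}$ \cite{KM75}. The three theorems below contain Theorems 1.1--1.3 of \cite{KRTV12}.

\begin{theorem}\label{thm:upper}
Every $n$-vertex graph with $k$ terminals has a mimicking network with fewer than $M(k-1)$ vertices, which can be found in time polynomial in $n$ and $2^k$.
\end{theorem}

Earlier proofs select special minimum cuts, prove that these are nested, deduce that each vertex lies in an upward closed family of them, and pass from such families to antichains. We omit these steps by labelling the vertices with antichains from the start. The cuts we choose may cross and may be destroyed by the contraction. It is enough that certain unions of them survive.

The network is obtained by contracting sets of vertices, and within that class it is as small as possible when there are no ties.

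\begin{theorem}\label{thm:optimal}
If the minimum terminal cuts of $G$ are unique, then no contraction-based mimicking network for $G$ is smaller than the one produced by Algorithm 1.
\end{theorem}

The larger simplification is in the lower bound.

\begin{theorem}\label{thm:lower}
For every $k$ there is an explicit bipartite graph with $k$ terminals all of whose mimicking networks have at least $2^{k-1}-1$ edges and at least $2^{k/2}$ vertices.
\end{theorem}

The proof in \cite{KRTV12} shows that the realizable vectors of cut values form a convex cone, that this cone has full dimension, and that small networks reach only finitely many proper subspaces. We instead compute the cut values of one graph and observe that they are linearly independent over $\Q$. No convexity, volume, perturbation, matrix rank or enumeration of candidate networks is needed. The numerical bound is not new: it is implicit in the last inequality of the proof in \cite{KRTV12}, which does not identify a hard graph.

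\paragraph{Related Work}
Merging vertices according to the minimum cuts that contain them is the idea of Hagerup et al.\ \cite{HKNR98}. The Dedekind bound was also noted by Chambers and Eppstein \cite{CE10} and, for graph representations of submodular functions, by Ramalingam et al.\ \cite{RRLT11}. The journal version of \cite{KRTV12}, by Khan and Raghavendra \cite{KR14}, sharpens it to the Ho\c{s}ten--Morris number; see also Avis and Hern\'andez-Cuenca \cite{AH21}. We recover this in Corollary~\ref{cor:HM}. All these improvements rest on nested cuts. Our one inequality is the classical uncrossing step, as in Gomory and Hu \cite{GH61}, which also underlies nestedness. What we save in the upper bound is the argument around that step.

Independently of \cite{KRTV12}, Krauthgamer and Rika \cite{KR13} proved a $2^{\Omega(k)}$ lower bound. They bound the rank of a cut--edge incidence matrix, perturb the capacities at random, and take a union bound over all small graphs. Karpov, Pilipczuk and Zych-Pawlewicz \cite{KPZ17} used that method to show that planar graphs can require $2^{k-2}$ edges. Like these proofs, ours counts degrees of freedom, but it counts them over $\Q$ in a single instance. This device is familiar from the linear-algebra proof of Dehn's theorem on tiling rectangles by squares \cite{Mat10}; we have not seen it applied to mimicking networks. Our graph is a union of stars, each a form of the standard graph-cut gadget for a negative monomial \cite{FD05}. Almost the same stars appear in \cite[Proposition 1]{AH21}, where a determinant computation shows that the cone of cut vectors has full dimension.

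\section{Preliminaries}

Let $G=(V,E)$ have nonnegative real capacities and terminals $K=\{v_1,\dots,v_k\}$. Parallel edges are always combined by adding their capacities. For $A\subseteq V$, let $h_G(A)$ be the total capacity of the edges with exactly one end in $A$. For all $A,B\subseteq V$,
\begin{equation}\label{eq:submod}
h_G(A\cup B)+h_G(A\cap B)\le h_G(A)+h_G(B),
\end{equation}
because edges between $A-B$ and $B-A$ count only on the right, and every other edge counts equally on both sides.

\begin{definition}
For $U\subseteq K$, a \emph{$U$-cut} is a set $A\subseteq V$ with $A\cap K=U$. It is \emph{minimum} if it minimizes $h_G$ among $U$-cuts, and we write $h_K^G(U)$ for its capacity.
\end{definition}

Let $\cU$ be the family of nonempty subsets of $K-\{v_k\}$, and let $p=|\cU|=2^{k-1}-1$. Every nontrivial bipartition of $K$ has exactly one side in $\cU$. Hence $H$ mimics $G$ if and only if $h_K^H(U)=h_K^G(U)$ for all $U\in\cU$. We say that $G$ has \emph{unique minimum terminal cuts} if each $U\in\cU$ has only one minimum $U$-cut.

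\begin{definition}
A graph $H$ is \emph{contraction-based} if it is obtained by partitioning $V$ into classes, no two terminals sharing a class, and contracting each class to one vertex.
\end{definition}

The cuts of such an $H$ are exactly the cuts of $G$ that are unions of classes, and they have the same capacities. This gives the following criterion.

\begin{observation}\label{obs}
A contraction-based $H$ mimics $G$ if and only if, for each $U\in\cU$, some minimum $U$-cut of $G$ is a union of classes.
\end{observation}

\section{Upper Bound on the Size of Mimicking Networks}

\begin{restated}[Restatement of Theorem~\ref{thm:upper}]
Every $n$-vertex graph with $k$ terminals has a mimicking network with fewer than $M(k-1)$ vertices, which can be found in time polynomial in $n$ and $2^k$.
\end{restated}

\begin{proof}
Let $H$ be the output of the following algorithm.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
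\textbf{Algorithm 1.}
\begin{enumerate}
\item For each $U\in\cU$, compute any minimum $U$-cut $A(U)$.
\item Label each vertex $v$ by the family $L(v)$ of inclusion-minimal members of $\{U\in\cU : v\in A(U)\}$.
\item Contract each class of vertices with the same label.
\end{enumerate}
\end{minipage}}
\end{center}

The work consists of $p$ maximum flow computations, $O(np^2)$ comparisons of sets, and sorting the labels. The terminals stay distinct, since $L(v_i)=\{\{v_i\}\}$ for $i<k$ and $L(v_k)=\emptyset$. Each label is an antichain of subsets of $K-\{v_k\}$ other than $\{\emptyset\}$, so $H$ has fewer than $M(k-1)$ vertices.

\begin{claim}\label{clm}
Let $W\subseteq U\subseteq K$. If $A$ is a minimum $W$-cut and $B$ is a minimum $U$-cut, then $A\cup B$ is a minimum $U$-cut.
\end{claim}

\noindent\textit{Proof of claim.}
The set $A\cap B$ is a $W$-cut, so $h_G(A\cap B)\ge h_G(A)$. By \eqref{eq:submod}, the $U$-cut $A\cup B$ then has $h_G(A\cup B)\le h_G(B)$.

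\medskip
Now fix $U\in\cU$ and put
\[
S(U)=\bigcup_{W\in\cU,\ W\subseteq U}A(W).
\]
Starting from $A(U)$ and adding the other sets one at a time, the claim shows that $S(U)$ is a minimum $U$-cut. A vertex $v$ lies in $S(U)$ exactly when some member of $L(v)$ is a subset of $U$, so $S(U)$ is a union of classes. By Observation~\ref{obs}, $H$ mimics $G$.
\end{proof}

The freedom in Step 1 also gives the sharper count of \cite{KR14,AH21}. The Ho\c{s}ten--Morris number $\lambda(k)$ is the number of antichains in $\cU$, including the empty one, whose members intersect pairwise. For $k=2,\dots,6$ it equals $2,4,12,81,2646$.

\begin{corollary}\label{cor:HM}
Theorem~\ref{thm:upper} holds with at most $\lambda(k)$ vertices.
\end{corollary}

\begin{proof}
Let $A'(U)$ be $A(U)$ with all the sets $A(W)$ removed for which $W\in\cU$ is disjoint from $U$. Its complement is the minimum $(K-U)$-cut $V-A(U)$ together with minimum $W$-cuts for various $W\subseteq K-U$. By Claim~\ref{clm} this complement is a minimum $(K-U)$-cut, so $A'(U)$ is a minimum $U$-cut. Use the cuts $A'(U)$ in Step 1. For disjoint $U$ and $W$ the sets $A'(U)$ and $A'(W)$ are disjoint, so no label contains both $U$ and $W$.
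\end{proof}

\subsection{Contraction-Based Mimicking Networks}

\begin{restated}[Restatement of Theorem~\ref{thm:optimal}]
If the minimum terminal cuts of $G$ are unique, then no contraction-based mimicking network for $G$ is smaller than the one produced by Algorithm 1.
\end{restated}

\begin{proof}
Take any contraction-based mimicking network. By Observation~\ref{obs} and uniqueness, every $A(U)$ is a union of its classes. So $L$ is constant on each class, and there are at least as many classes as labels.
\end{proof}

\section{Exponential Lower Bound}

Number the members of $\cU$ in binary, so that $U_j$ is the set with $\sum_{v_a\in U_j}2^{a-1}=j$, for $j=1,\dots,p$. Then $U_i\subseteq U_j$ implies $i\le j$.

\begin{definition}
For $0<\theta<1$, the graph $G_\theta$ consists of the terminals $K$ and Steiner vertices $s_1,\dots,s_p$. The vertex $s_i$ is joined to each terminal of $U_i$ by an edge of capacity $1$, and to $v_k$ by an edge of capacity $|U_i|-\theta^{i}$. There are no other edges.
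\end{definition}

\begin{lemma}\label{lem:values}
For $j=1,\dots,p$,
\begin{equation}\label{eq:values}
h_K^{G_\theta}(U_j)=\sum_{i=1}^{p}|U_i\cap U_j|\;-\sum_{i:\,U_i\subseteq U_j}\theta^{i}.
\end{equation}
In particular, this value is an integer polynomial in $\theta$ with leading term $-\theta^{j}$.
\end{lemma}

\begin{proof}
No two Steiner vertices are adjacent, so each takes its cheaper side of the cut independently of the others. On the side of $v_k$, the vertex $s_i$ pays $|U_i\cap U_j|$. On the side of $U_j$, it pays
\[
|U_i-U_j|+|U_i|-\theta^{i}\;=\;|U_i\cap U_j|+2|U_i-U_j|-\theta^{i}.
\]
Since $0<\theta^i<1$, the second choice is cheaper exactly when $U_i\subseteq U_j$, and then it saves $\theta^{i}$.
\end{proof}

For example, when $k=3$ the three values are $2-\theta$, $\;2-\theta^2$ and $4-\theta-\theta^2-\theta^3$.

\begin{restated}[Restatement of Theorem~\ref{thm:lower}]
For every $k$ there is an explicit bipartite graph with $k$ terminals all of whose mimicking networks have at least $2^{k-1}-1$ edges and at least $2^{k/2}$ vertices.
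\end{restated}

\begin{proof}
Take $G_\theta$ with $\theta$ transcendental, say $\theta=1/\pi$. Its $p$ cut values are integer polynomials in $\theta$ of distinct degrees, so they are linearly independent over $\Q$. In a mimicking network $H$, each of these values is a sum of edge capacities. The $\Q$-span of the capacities of $H$ therefore has dimension at least $p$, and so $H$ has at least $p$ edges.

If $H$ has $t\ge 2$ vertices, then $\binom t2\ge 2^{k-1}-1$ gives $t^2\ge 2^k+t-2\ge 2^k$.
\end{proof}

Any subfamily of the values is independent as well, so the same graph is hard even when only some of the cuts matter.

\begin{corollary}
A graph that agrees with $G_{1/\pi}$ on the minimum cut values of $r$ members of $\cU$ has at least $r$ edges.
\end{corollary}

Irrational capacities are only a convenience.

\begin{corollary}
Theorem~\ref{thm:lower} also holds for an explicit graph with integer capacities, namely $G_{1/N}$ scaled by $N^p$, where $N=p!+1$.
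\end{corollary}

\begin{proof}
Scaling does not affect the claim, so write $y_j=h_K^{G_{1/N}}(U_j)$ and suppose that a mimicking network for $G_{1/N}$ has $m<p$ edges. Choose a minimum $U_j$-cut in it for each $j$, and let $x_j\in\{0,1\}^m$ indicate the edges that cross this cut. These $p$ vectors are dependent. By Cramer's rule they satisfy a nontrivial relation $\sum_j a_jx_j=0$ in which each nonzero $a_j$ is, up to sign, a minor of order at most $m$ of a $0/1$ matrix. Thus the $a_j$ are integers with $|a_j|\le m!<N$. Taking the inner product with the vector of capacities gives $\sum_j a_jy_j=0$.

Let $\ell$ be the largest index with $a_\ell\ne0$. By Lemma~\ref{lem:values}, the integer $N^{\ell}y_j$ is $0$ modulo $N$ for $j<\ell$, and is $-1$ modulo $N$ for $j=\ell$. Hence $N$ divides $a_\ell$, a contradiction.
\end{proof}

\begin{thebibliography}{HKNR98}

\bibitem[AH21]{AH21}
David Avis and Sergio Hern\'andez-Cuenca.
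On the foundations and extremal structure of the holographic entropy cone.
arXiv:2102.07535, 2021.

\bibitem[CE10]{CE10}
Erin W. Chambers and David Eppstein.
Flows in one-crossing-minor-free graphs.
\emph{ISAAC}, pages 241--252, 2010. arXiv:1007.1484.

\bibitem[Chu12]{Chu12}
Julia Chuzhoy.
On vertex sparsifiers with Steiner nodes.
\emph{STOC}, 2012.

\bibitem[CSWZ00]{CSWZ00}
Shiva Chaudhuri, K. V. Subrahmanyam, Frank Wagner, and Christos D. Zaroliagis.
Computing mimicking networks.
\emph{Algorithmica}, 26(1):31--49, 2000.

\bibitem[FD05]{FD05}
Daniel Freedman and Petros Drineas.
Energy minimization via graph cuts: settling what is possible.
\emph{CVPR}, 2005.

\bibitem[GH61]{GH61}
R. E. Gomory and T. C. Hu.
Multi-terminal network flows.
\emph{J. SIAM}, 9(4):551--570, 1961.

\bibitem[HKNR98]{HKNR98}
Torben Hagerup, Jyrki Katajainen, Naomi Nishimura, and Prabhakar Ragde.
Characterizing multiterminal flow networks and computing flows in networks of small treewidth.
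\emph{J. Comput. Syst. Sci.}, 57(3):366--375, 1998.

\bibitem[KM75]{KM75}
D. Kleitman and G. Markowsky.
On Dedekind's problem: the number of isotone Boolean functions. II.
\emph{Trans. Amer. Math. Soc.}, 213:373--390, 1975.

\bibitem[KPZ17]{KPZ17}
Nikolai Karpov, Marcin Pilipczuk, and Anna Zych-Pawlewicz.
An exponential lower bound for cut sparsifiers in planar graphs.
arXiv:1706.06086, 2017.

\bibitem[KR13]{KR13}
Robert Krauthgamer and Inbal Rika.
Mimicking networks and succinct representations of terminal cuts.
\emph{SODA}, 2013. arXiv:1207.6246.

\bibitem[KR14]{KR14}
Arindam Khan and Prasad Raghavendra.
On mimicking networks representing minimum terminal cuts.
\emph{Inform. Process. Lett.}, 114(7):365--371, 2014.

\bibitem[KRTV12]{KRTV12}
Arindam Khan, Prasad Raghavendra, Prasad Tetali, and L\'aszl\'o A. V\'egh.
On mimicking networks representing minimum terminal cuts.
arXiv:1207.6371, 2012.

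\bibitem[Mat10]{Mat10}
Ji\v{r}\'{\i} Matou\v{s}ek.
\emph{Thirty-three Miniatures: Mathematical and Algorithmic Applications of Linear Algebra}.
American Mathematical Society, 2010.

\bibitem[Moi09]{Moi09}
Ankur Moitra.
Approximation algorithms for multicommodity-type problems with guarantees independent of the graph size.
\emph{FOCS}, pages 3--12, 2009.

\bibitem[RRLT11]{RRLT11}
Srikumar Ramalingam, Chris Russell, \v{L}ubor Ladick\'y, and Philip H. S. Torr.
Efficient minimization of higher order submodular functions using monotonic Boolean functions.
arXiv:1109.2304, 2011.

\end{thebibliography}

\end{document}
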